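# Lifetime Laws for Macrovortices in Quenched Bose Gases Beyond Mean Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the decay of a macrovortex when a rotating gas of $N$ bosons is quenched from a quadratic-plus-quartic trap into a harmonic trap of frequency $\omega$. In the limit of weak coupling $g_0$, and without truncating the orbital basis, we prove that the condensate fragments at a time of order $\ln N/(g_0N\omega)$. The proof gives explicit rates for the doubly charged vortex in the Mexican-hat trap simulated by Molignini et al. It also covers every charge $\ell\ge2$ in weakly anharmonic traps, where the leading rate has a closed form. Two further results hold at any interaction strength. Within the multiconfigurational equations, the lifetime measured in trap periods does not depend on $\omega$. At fixed $N$, macrovortices of sufficiently large charge never decay.

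## I. Introduction

Quantized vortices are among the clearest signatures of superfluidity in ultracold gases. A trap steeper than harmonic can gather several quanta of circulation into one core, called a macrovortex [1]. In a harmonic trap such a core can split, as predicted by Bogoliubov theory [2], observed in sodium condensates [3], and found in classical-field simulations of release from a toroidal trap [4]. Gérard, Germain and Thomann proved the instability of stationary macrovortices in the mean-field lowest-Landau-level equation [5].

More recently, Molignini, Caracanhas, Bagnato and Chakrabarti [6] simulated a quench from a Mexican-hat trap to a harmonic one. They used the multiconfigurational time-dependent Hartree (MCTDH) method [7] with $N=100$ atoms and up to $M=3$ orbitals. Charges 2, 3 and 4 all decayed. They concluded that the decay is universal and mediated by phonons, and that it is faster for higher charge and slower in tighter traps. Other recent simulations treat anisotropic traps and quenches [8].

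To our knowledge, decay has not been established for the untruncated many-body problem. A lifetime of order $\ln N$ is expected for an unstable condensate [9], but the rigorous Bogoliubov approximation [10] does not reach macroscopic depletion. Moreover, the quenched condensate is not stationary, so its stability is not an eigenvalue problem.

We address both difficulties and obtain three results.

(i) At weak coupling, a fixed fraction of the atoms leaves the macrovortex at a time bounded above and below by multiples of $\ln N/(g_0N\omega)$. This is Theorem 1, our main result.

(ii) At any coupling and for any $M$, the MCTDH lifetime scales as $1/\omega$, up to a quarter period (Theorem 2). This is an application of a known scaling symmetry [11], and it corrects the trend reported in Ref. [6].

(iii) At any coupling and fixed $N$, macrovortices of large charge survive for all times (Theorem 3). The decay is therefore not universal.

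Sections II and III introduce the model and the observables. Section IV contains the results, and Sec. V discusses their limits. The longer proofs are in the appendices.

## II. System and model

With $\hbar$ and the mass set to one, the two-dimensional gas is described by

$$
\mathcal H=\sum_i\Big[-\tfrac12\nabla_i^2+V(\mathbf r_i)-\Omega L_{z,i}\Big]+\sum_{i<j}W(\mathbf r_i-\mathbf r_j).\tag{1}
$$

The interaction $W$ is either a contact potential or a Gaussian of width $\sigma$, with integral $g_0$. We write $G=g_0(N-1)$.

Before the quench, $V=\frac12p_1r^2+\frac12p_2r^4$ with $p_2>0$. Up to a dilation, this trap depends only on $\chi=p_1p_2^{-2/3}$. The Mexican hat of Ref. [6] has $\chi\approx-0.74$, or $\chi\approx-0.93$ in the normalization of its appendix.

Let $\mathfrak h_m$ be the one-body subspace with $L_z=m$, and let $u_\ell$ be the lowest trap state in $\mathfrak h_\ell$. Our initial macrovortex is $u_\ell^{\otimes N}$. It is the $g_0\to0$ limit of the many-body ground state whenever $\Omega$ makes $u_\ell$ the unique one-body ground state.

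At $t=0$ the trap becomes $\frac12\omega^2r^2$. The term containing $\Omega$ only rotates the state rigidly, so we drop it.

## III. Methods and observables

### A. Weak-coupling dynamics

Take a Gaussian $W$ and introduce the slow time $s=G\omega t/2\pi$. In the interaction picture, $W$ is bounded and periodic in $t$. Its oscillating part contributes $O(g_0)$ at fixed $N$ and $s$, by one integration by parts, so only its time average survives as $g_0\to0$.

The average is diagonal in the eigenbasis of the relative oscillator. These eigenfunctions satisfy $|\psi|^2\le\omega/2\pi$. At the origin, $|\psi|^2$ equals $\omega/2\pi$ for all states of zero angular momentum and vanishes for the others. Letting $\sigma\to0$ after $g_0\to0$ therefore gives

$$
i\partial_s\Psi=K\Psi,\qquad K=\frac1{N-1}\sum_{i<j}P_{ij},\tag{2}
$$

where $P$ projects a pair onto zero relative angular momentum. The states converge in norm, uniformly on bounded intervals of $s$. Equation (2) is the known resonant Hamiltonian [12], written with a projector as in Ref. [13]. It retains all orbitals and all Landau levels.

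Since $P$ is dilation invariant, we may use an oscillator basis of any frequency. Let $a,b$ be the circular ladder operators, with $L_z=a^\dagger a-b^\dagger b$. We write

$$e_{n,m}=|m+n\rangle_a|n\rangle_b,\qquad \varphi_m=e_{0,m},$$

where $n$ is the Landau index. Separating the center of mass shows that $P$ commutes with the two-particle sums of $a^\dagger a$, $b^\dagger b$, $ab$ and $a$.

### B. Density matrices and vortex decay

The exact state remains an eigenstate of total angular momentum. Its normalized one-body density matrix $\rho^{(1)}$ therefore commutes with $L_z$, and the averaged density cannot show a split core. We instead measure the fraction of atoms that have left the winding number $\ell$,

$$D=1-\operatorname{tr}_{\mathfrak h_\ell}\rho^{(1)}.$$

The lifetime $t_{\rm dec}$ is the first time at which $D$ reaches a threshold $D_*$. The largest natural occupation is at most $\max(D,1-D)$, so decay in this sense implies fragmentation.

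### C. Collective motion

The mean-field orbital $u(s)\in\mathfrak h_\ell$ starts at $u_\ell$ and obeys

$$i\langle f,\dot u\rangle=\langle f\otimes u,\Phi\rangle,\qquad \Phi=P(u\otimes u),\tag{3}$$

for all $f$. Bogoliubov fluctuations $v\perp u$ obey

$$i\langle f,\dot v\rangle=\langle (f+f^\perp)\otimes u,P(v\otimes u)\rangle+\langle f^\perp\otimes v,\Phi\rangle,\tag{4}$$

where $f^\perp$ is the part of $f$ orthogonal to $u$. The propagator $S(s,s')$ of Eq. (4) preserves each *sector* $k$, the span of $\mathfrak h_{\ell+k}$ and $\mathfrak h_{\ell-k}$. Also,

$$\partial_s\|v\|^2=2\operatorname{Im}\langle v\otimes v,\Phi\rangle.\tag{5}$$

In the lowest Landau level,

$$\langle\varphi_p\otimes\varphi_{L-p},P\,\varphi_{p'}\otimes\varphi_{L-p'}\rangle=2^{-L}\sqrt{\tbinom Lp\tbinom L{p'}}.$$

Define $c_n=4^{-n}\binom{2n}n$ and $T_m=2^{-\ell-m}\binom{\ell+m}{\ell}$. For $1\le k\le\ell$, put

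$$\Delta_k=T_{\ell+k}+T_{\ell-k}-c_\ell,\qquad B_k=4^{-\ell}\sqrt{\tbinom{2\ell}{\ell}\tbinom{2\ell}{\ell+k}}.$$

The growth rate $\gamma_\ell$ of the stationary vortex $\varphi_\ell$ (cf. Ref. [5]) is given by

$$\gamma_\ell^2=\max_k\,(B_k^2-\Delta_k^2).\tag{6}$$

It is positive for every $\ell\ge2$, because

$$B_2^2-\Delta_2^2=c_\ell^2\,\frac{8\ell^3+52\ell^2-53\ell-25}{4(\ell+1)(\ell+2)^2(2\ell-1)^2}.$$

For example, $\gamma_2=\sqrt{47}/64$, $\gamma_3=\sqrt5/32$ and $\gamma_4=\sqrt{6935}/1024$.

Below, $c$ and $C$ denote positive constants that depend only on $\ell$ and $\chi$.

## IV. Results

### A. Ground state

We choose the basis frequency that minimizes $\langle b^\dagger b\rangle$ in $u_\ell$. The minimum is

$$\varepsilon=\tfrac12\Big(\sqrt{\langle -\nabla^2\rangle\langle r^2\rangle}-\ell-1\Big).$$

At this frequency $\langle ab\rangle=0$, since the radial profile of $u_\ell$ is real.

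**Proposition 1.** *Let $x>0$ solve $x^3-\chi x=2(\ell+2)$, and set $\kappa=(\ell+2)/(4x^3)$. If $\kappa<1$, then $\varepsilon\le\kappa^2/(1-\kappa)^2$. If $\ell=2$ and $\chi\ge-1.1$, then $\varepsilon<0.015$.*

The proof is in Appendix A. In particular, $\varepsilon\to0$ as $\chi\to\infty$. In any fixed trap, $\kappa\to1/8$ as $\ell\to\infty$, so $\varepsilon$ stays bounded.

Write

$$u(s)=\alpha\varphi_\ell+w,\qquad w=\sum_{n\ge1}\alpha_ne_{n,\ell},\qquad q=\sup_s\|w\|^2.$$

Equation (3) conserves $\langle b^\dagger b\rangle$ and $\langle ab\rangle$. The first law gives $q\le\varepsilon$ and $2\|w\|^2\le\varepsilon+|\alpha_1|^2$. For $\ell=2$, the second gives

$$\sqrt3\,|\alpha\alpha_1|\le\sum_{n\ge1}\sqrt{(n+1)(n+3)}\,|\alpha_n\alpha_{n+1}|\le2\varepsilon.$$

Hence, for $\ell=2$ and $\chi\ge-1.1$, at all times

$$|\alpha_1|^2\le3.1\times10^{-4},\qquad q\le0.0077.\tag{7}$$

### B. Trap quenches and vortex decay

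**Theorem 1.** *Evolve $u_\ell^{\otimes N}$ by Eq. (2). In cases (a) and (b), there is $D_0=D_0(\ell,\chi)>0$ such that, for all $D_*\le D_0$, $N>1/D_*$ and $\omega>0$,*

$$
\frac{\pi}{\Lambda}\ln(ND_*)-C\;\le\;G\omega\,t_{\rm dec}\;\le\;\frac{\pi}{\lambda}\ln(ND_*)+C.\tag{8}
$$

*(a) For $\ell=2$ and $\chi\ge-1.1$, the rates are $\lambda=0.081$ and $\Lambda=0.133$.*

*(b) For every $\ell\ge2$ and $\varepsilon\le\varepsilon_\ell$, the rates are $\lambda=\gamma_\ell-C_\ell\varepsilon$ and $\Lambda=\gamma_\ell+C_\ell\varepsilon$. Here $\varepsilon_\ell>0$ and $C_\ell$ depend only on $\ell$.*

*(c) For every trap and every $\ell\ge1$, the left inequality holds with $\Lambda=8/\sqrt\ell$.*

Case (a) includes the Mexican hat of Ref. [6], for which the coefficient of $\ln N$ lies between 23 and 39. Case (b) includes every sufficiently weakly anharmonic trap. Case (c) shows that, at equal weak coupling and large $N$, sufficiently high charges outlive charge 2.

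The threshold $D_0$ does not depend on $N$, so the depletion is macroscopic. No noise or trap asymmetry is needed to start it.

### C. Decay mechanism

We call $A(s)$ an *amplification factor* with rates $0<\lambda\le\Lambda$ if $A(0)=1$, $\lambda\le\dot A/A\le\Lambda$ almost everywhere, and

$$\|S(s,0)\|\le CA(s),\qquad \|S(s,s')\|\le Ce^{\lambda(s-s')/4}\frac{A(s)}{A(s')}\quad(s\ge s').\tag{9}$$

We say it is *attained* if $S(s,0)$ has norm at least $cA(s)$ on the sectors $k\ge1$.

**Proposition 2.** *In each case of Theorem 1 there is an amplification factor with the stated rates, where $\lambda=\Lambda$ in case (c). It is attained in cases (a) and (b).*

**Proposition 3.** *For any amplification factor, $ND(s)\le CA(s)^2$. If it is attained, then $ND(s)\ge cA(s)^2-1$ whenever $A(s)^2\le cN$.*

These are proved in Appendices C and D. Together they imply Theorem 1. The threshold cannot be reached before $A^2=ND_*/C$. For small $D_0$, it has been passed when $A^2=2ND_*/c$. Inserting $e^{\lambda s}\le A\le e^{\Lambda s}$ and $G\omega t=2\pi s$ gives Eq. (8).

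The growing modes describe the pair scattering $(\ell,\ell)\to(\ell+k,\ell-k)$. Radial phonons are not needed in this regime. Indeed, $K$ conserves $\sum_ib_i^\dagger b_i$, so at most a fraction $\varepsilon$ of the atoms ever occupies higher Landau levels. By case (b), these atoms change the rate only by $O(\varepsilon)$.

### D. Role of the confinement

**Theorem 2.** *Consider the MCTDH equations with contact interactions, for any $N$, $M$, $g_0$ and initial state. The solutions for two post-quench frequencies $\omega,\omega'$ are in one-to-one correspondence, and coincide at the respective times $n\pi/\omega$ and $n\pi/\omega'$ for every integer $n\ge0$. Their lifetimes are either both infinite or satisfy*

$$|\omega t_{\rm dec}-\omega't'_{\rm dec}|\le\pi/2.$$

*Proof.* We use the scaling transformation of Ref. [11]. Set

$$R^2=\cos^2\omega t+\omega^{-2}\sin^2\omega t,\qquad \tau=\int_0^tR^{-2}dt',$$

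and let $\mathcal U$ apply the unitary map $f\mapsto R^{-1}e^{i\dot Rr^2/2R}f(\mathbf r/R)$ to every particle. Since $\ddot R+\omega^2R=R^{-3}$ and $\delta(R\mathbf r)=R^{-2}\delta(\mathbf r)$,

$$\mathcal U^\dagger(i\partial_t-\mathcal H_\omega)\,\mathcal U=R^{-2}(i\partial_\tau-\mathcal H_1).$$

The map $\mathcal U$ preserves the set of $M$-orbital states, and hence the Dirac–Frenkel variational condition. It also preserves $D$.

Finally, $\tau$ is increasing, $\tau=\omega t$ at multiples of $\pi/2$, and $\mathcal U=1$ at multiples of $\pi$. Thus $\omega t_{\rm dec}$ lies in the same interval of length $\pi/2$ for every $\omega$. ∎

The increase of the lifetime with confinement reported in Ref. [6] therefore cannot come from the continuum equations. The finite grid and box are a plausible cause, which we have not tested.

### E. Macrovortices that do not decay

A *zero-range Hamiltonian* is any self-adjoint operator that agrees with the noninteracting post-quench Hamiltonian on Schwartz functions that vanish whenever two particles coincide. Its strength is arbitrary.

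**Theorem 3.** *Fix $N$ and the initial trap, and evolve $u_\ell^{\otimes N}$ by Eq. (2) or by any zero-range Hamiltonian. Then $\sup_tD(t)\to0$ as $\ell\to\infty$, uniformly in $\omega$ and in the interaction.*

*Proof.* We approximate the macrovortex by a Laughlin-type state that does not feel the interaction [14]. Let $\tilde u$ be $u_\ell$ truncated to Landau indices $n\le n_0$, so that $\|u_\ell-\tilde u\|^2\le\varepsilon/n_0$. Represent $a_i^\dagger$ as multiplication by $\zeta_i$. Let $F$ be the Laurent polynomial that equals $|p^{-1}\sum_{r=0}^{p-1}\zeta^r|^2$ on the unit circle, and set

$$\Xi=\prod_{i<j}\big[1-F(\zeta_i/\zeta_j)\big]^{n_0+1},\qquad\tilde\Psi=\Xi\,\tilde u^{\otimes N}.$$

For large $\ell$, this symmetric state is a polynomial in the $\zeta_i$, divisible by each $(\zeta_i-\zeta_j)^{2n_0+2}$. Every pair thus has more than $2n_0$ relative $a$ quanta and at most $2n_0$ relative $b$ quanta, so $P_{ij}\tilde\Psi=0$.

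Free harmonic evolution preserves this property, which forces the wave function to vanish at coincidences. Hence $\tilde\Psi$ evolves freely. Free evolution of $u_\ell^{\otimes N}$ keeps $D=0$, so unitarity gives

$$D(t)\le4\|\tilde\Psi-u_\ell^{\otimes N}\|^2.$$

Multiplication by $\zeta^r$ shifts $e_{n,\ell}$ to $e_{n,\ell+r}$ with weight $\ell^{r/2}[1+o(1)]$. The monomials of $\Xi$ have total degree zero and produce mutually orthogonal states. Therefore, as $\ell\to\infty$, the ratio $\|\tilde\Psi-\tilde u^{\otimes N}\|^2/\|\tilde u\|^{2N}$ tends to the mean of $|\Xi-1|^2$ over the torus $|\zeta_i|=1$. This mean vanishes as $p\to\infty$, by dominated convergence. Since $\varepsilon$ is bounded in $\ell$, letting $n_0\to\infty$ finishes the proof. ∎

## V. Conclusions and Outlook

We have proved that a trap quench fragments a macrovortex in the untruncated weak-coupling dynamics, and we have determined how its lifetime scales with $N$, $g_0$ and $\omega$. A tighter harmonic trap does not protect the vortex. A large enough charge at fixed $N$ does, even though the mean-field rate $\gamma_\ell$ is positive for every $\ell\ge2$.

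Theorem 1 has three limits. It concerns $g_0\to0$ at fixed $N$, so it is not a quantitative prediction at the couplings $G\approx15$–$20$ of the main examples in Ref. [6]. For charges $\ell\ge3$ in that Mexican hat, it bounds the lifetime only from below. We have also not evaluated $C$ or $D_0$. Extending the upper bound to finite $G$, and locating the crossover in $\ell$ between Theorems 1 and 3, remain open problems.

## Appendix A: Ground-state profile

We prove Proposition 1. After scaling, the one-body operator is $-\nabla^2+\chi r^2+r^4$. In the oscillator basis of frequency $x$, it acts on $\mathfrak h_\ell$ as $4xH'$ plus a constant, where

$$H'=b^\dagger b+\tau(X^2-\ell-2),\qquad X=xr^2-\ell-2,\qquad\tau=\frac1{4x^3}.$$

The matrix $X$ is tridiagonal, with $X_{nn}=2n-1$ and $X_{n,n+1}=\sqrt{(n+1)(n+\ell+1)}$. Consequently,

$$H'\varphi_\ell=\tau\sqrt{2(\ell+1)(\ell+2)}\;e_{2,\ell}.$$

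In particular, the lowest eigenvalue of $H'$ is nonpositive.

Let $w=(w_n)_{n\ge1}$ be the part of $u_\ell$ orthogonal to $\varphi_\ell$ in this basis, and put $\bar n=\sum nw_n^2\ge\varepsilon$. Pairing the eigenvalue equation with $w$ gives

$$\bar n+\tau\|Xw\|^2-\kappa\|w\|^2\le\tau\sqrt{2(\ell+1)(\ell+2)}\,|w_2|.\tag{A1}$$

Since $\|w\|^2\le\bar n$ and $2w_2^2\le\bar n$, we obtain $(1-\kappa)\bar n\le\kappa\sqrt{\bar n}$. This is the first claim.

For $\ell=2$ and $\chi\ge-1.1$ we have $x^3\ge6$, so $\theta=24\tau\le1$. Doubling Eq. (A1) gives

$$\bar n\le2\tau\sqrt{24}\,|w_2|-\theta\Big[\sum_n(n-\tfrac13)w_n^2+\tfrac1{12}\|Xw\|^2\Big].$$

In $\|Xw\|^2$, keep only

$$(Xw)_1=w_1+\sqrt8\,w_2,\qquad (Xw)_3=\sqrt{15}\,w_2+5w_3+\sqrt{24}\,w_4.$$

Minimizing over $w_1,w_3,w_4$ bounds the square bracket below by

$$\Big[\frac53+\frac8{12+3/2}+\frac{15}{12+75/8+72/11}\Big]w_2^2\ge2.79\,w_2^2.$$

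Maximizing over $w_2$ now yields $\bar n\le\theta/(24\times2.79)<0.015$. ∎

## Appendix B: Matrix elements

**Operator norms.** The group SU(2) acts on the two complex particle coordinates, with $J_z=(L_1-L_2)/2$ and $J_x=(L_{\rm cm}-L_{\rm rel})/2$. At total angular momentum $2\mu$, $P$ projects onto $J_x=\mu$, while $\mathfrak h_{\mu+k}\otimes\mathfrak h_{\mu-k}$ is the eigenspace $J_z=k$. The block of $P$ between $J_z=k$ and $J_z=k'$ therefore has norm at most $\sup_{j\ge\mu}|d_kd_{k'}|$, where $d_k=d^j_{\mu k}(\pi/2)$ is Wigner's function.

Put $J=j(j+1)$. The values of the associated Legendre functions at zero and the three-term recurrence give, for even $j-\mu$,

$$d_0^2=c_{\frac{j+\mu}2}c_{\frac{j-\mu}2},\qquad d_1^2=\frac{\mu^2}Jd_0^2,\qquad d_2^2=\frac{(J-2\mu^2)^2}{J(J-2)}d_0^2.$$

For odd $j-\mu$,

$$d_0=0,\qquad d_1^2=\frac{j^2-\mu^2}J\,c_{\frac{j+\mu-1}2}c_{\frac{j-\mu-1}2}.$$

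Also $d_k^2=d_{-k}^2\le\frac12$ for $k\ne0$. The sequence $c_n$ decreases and satisfies $c_n^2\le1/(\pi n)$.

For $\mu=1$ or $3$ we have $d_1^2\le\frac14$. Indeed, $j=\mu$ gives $\frac14$ and $\frac{15}{64}$, which are the largest values for even $j-\mu$. Next, $j=\mu+1$ gives $\frac14$ and $\frac7{64}$, and the remaining values are at most $c_2c_1=\frac3{16}$. Thus

$$\|P(f\otimes f')\|^2\le\tfrac14\|f\|^2\|f'\|^2\qquad(f\in\mathfrak h_0\text{ or }\mathfrak h_4,\ f'\in\mathfrak h_2).\tag{B1}$$

Let $\beta_k=\sup_j|d_kd_0|$ at $\mu=\ell$, so that $\beta_0=c_\ell$. For $\ell=2$, we have $d_0^2=\frac38,\frac5{32},\frac{105}{1024},\dots$ at $j=2,4,6,\dots$. Hence

$$\beta_1=B_1=\sqrt{3/32},\qquad\beta_2=B_2=\sqrt6/16,\qquad\beta_k\le\sqrt5/8\quad(k\ge3).\tag{B2}$$

For general $\ell$, Haagerup and Schlichtkrull proved $|d^j_{\mu k}(\pi/2)|\le12(2j+1)^{-1/4}$ for all indices [15, Theorem 2.1]. Together with $d_0^2\le c_\ell$, this gives

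$$\beta_k\le8/\sqrt\ell.\tag{B3}$$

**Coupling to higher levels.** For $m\ge0$, let $I_n^m=\langle e_{n,m}\otimes\varphi_\ell,P\,\varphi_m\otimes e_{n,\ell}\rangle$. At unit basis frequency, this is $2\pi$ times the contact overlap of the four orbitals. With $f_m(y)=y^me^{-y}/m!$, Rodrigues' formula gives

$$I_n^m=2\sqrt{\tbinom{m+n}n\tbinom{\ell+n}n}\int_0^\infty f_{m+n}^{(n)}f_{\ell+n}^{(n)}\,dy.$$

The Fourier transform of $f_m$ is $(1+ip)^{-m-1}$. Parseval's identity with $p=\tan\theta$ yields

$$I_n^m=\sqrt{\tbinom{m+n}n\tbinom{\ell+n}n}\int_{-\pi/2}^{\pi/2}\frac{d\theta}\pi\,\sin^{2n}\!\theta\,\cos^{m+\ell}\!\theta\,\cos[(m-\ell)\theta].$$

For $\ell=2$ these beta integrals give $I_n^2=c_2c_n$ and

$$(2I_n^0)^2=\frac{c_n^2(n-1)^2}{2(n+1)(n+2)},\qquad(2I_n^4)^2=\frac{75\,c_n^2(n-3)^2}{256(n+3)(n+4)}.$$

The first expression is at most $n/(90\pi)$. The second equals $15/1024$ at $n=1$ and is at most $0.0032\,n$ for $n\ge2$. With $\varepsilon<0.015$ and Eq. (7),

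$$\sum_n(2I_n^m)^2|\alpha_n|^2<0.0074^2\qquad(m=0,4).\tag{B4}$$

## Appendix C: Growth of the fluctuations

We prove Proposition 2. Case (c) follows from Eqs. (5) and (B3), with $A=e^{8s/\sqrt\ell}$. For cases (a) and (b) we examine each sector.

**Sectors $k=0$ and $k>\ell$.** Write $\Phi=\alpha^2P(\varphi_\ell\otimes\varphi_\ell)+\Phi'$. Since

$$\|u\otimes u-\alpha^2\varphi_\ell\otimes\varphi_\ell\|^2=1-|\alpha|^4\le2q,$$

the component of $\Phi'$ in $\mathfrak h_{\ell+k}\otimes\mathfrak h_{\ell-k}$ has norm at most $\beta=\beta_k\sqrt{2q}$.

For $k>\ell$ only $\Phi'$ enters Eq. (5), so the growth rate is at most $\beta$. For $k=0$ we have $v\perp u$, so $P$ can be replaced by $P-c_\ell$ in Eq. (5). Compressed to $\mathfrak h_\ell\otimes\mathfrak h_\ell$, this operator has norm at most $c_\ell$ and annihilates $\varphi_\ell\otimes\varphi_\ell$. The rate is again at most $\beta$.

These rates are below $0.047$ in case (a) and are $O(\sqrt\varepsilon)$ in case (b).

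**Sectors $1\le k\le\ell$.** Label $\ell\pm k$ by $\pm$. Write $v_\pm=z_\pm\varphi_\pm+y_\pm$ with $y_\pm\perp\varphi_\pm$, and set $y=y_++y_-$. Let $h$ bound the coupling between Landau levels,

$$2|\langle y_\pm\otimes u,P\,\varphi_\pm\otimes w\rangle|\le h\|y_\pm\|,$$

and put $h'=h+\beta/\sqrt2$.

Because $P$ conserves the total Landau index, Eq. (3) gives

$$i\dot\alpha=\big(c_\ell|\alpha|^2+2\|P\,\varphi_\ell\otimes w\|^2\big)\alpha+\langle\varphi_\ell\otimes w,P\,w\otimes w\rangle.$$

Let $\vartheta=\arg\alpha$ and $Z=(z_+e^{-i\vartheta},\bar z_-e^{i\vartheta})$. After removing a common time-dependent phase from $Z$, Eq. (4) yields

$$i\dot Z=|\alpha|^2\begin{pmatrix}\Delta_k&B_k\\-B_k&-\Delta_k\end{pmatrix}Z+\begin{pmatrix}\delta&0\\0&-\delta\end{pmatrix}Z+f,\tag{C1}$$

$$|f_1|+|f_2|\le\sqrt2h'\|y\|,\qquad\partial_s\|y\|\le\beta\|y\|+\sqrt2h'\max|z_\pm|,$$

where

$$\delta=\sum_\pm\|P\,\varphi_\pm\otimes w\|^2-2\|P\,\varphi_\ell\otimes w\|^2-\operatorname{Re}\frac{\langle\varphi_\ell\otimes w,P\,w\otimes w\rangle}{\alpha}.$$

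The two bounds use Cauchy–Schwarz and the orthogonality of the components of $\Phi'$ along $\varphi_+$ and $\varphi_-$. In general, $h'=O(\sqrt\varepsilon)$ and $\delta=O(\varepsilon)$.

**An invariant cone.** Suppose $k$ attains the maximum in Eq. (6), and write $\gamma=\gamma_\ell$. The first matrix in Eq. (C1) has eigenvalues $\pm i\gamma$ and eigenvectors $(1,e^{\pm i\psi})/\sqrt2$, with $e^{i\psi}=(-\Delta_k+i\gamma)/B_k$. Let $\xi,\eta$ be the corresponding coordinates of $Z$. Consider the cone

$$|\eta|\le|\xi|/7,\qquad\|y\|\le Y|\xi|.$$

Choose $E\ge(B_k/\gamma)(h'Y+\frac87\sup|\delta|)$. Inside the cone,

$$\big|\partial_s|\xi|-|\alpha|^2\gamma|\xi|\big|\le E|\xi|,$$

$$\partial_s|\eta|\le-|\alpha|^2\gamma|\eta|+E|\xi|,\qquad\partial_s\|y\|\le\beta\|y\|+\tfrac87h'|\xi|.$$

The flow therefore points strictly inward on the boundary, provided

$$\lambda\le(1-q)\gamma-E,\qquad3E<\lambda,\qquad\beta Y+\tfrac87h'<\lambda Y.\tag{C2}$$

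In that case $|\xi|$ grows at a rate between $\lambda$ and $\gamma+E$.

In case (b), Eq. (C2) holds with $Y$ a large multiple of $\sqrt\varepsilon$ and $E=O(\varepsilon)$.

In case (a), $k=2$, $0.1071<\gamma<0.1072$ and $B_2/\gamma<1.43$. Equations (7), (B1), (B2) and (B4) give

$$\beta\le0.019,\qquad h\le0.0074+q/2,\qquad h'\le0.025.$$

The first term of $\delta$ lies in $[0,q/2]$. The second lies in $[-3q/8,0]$, since $I_n^2\le3/16$. The third is at most $\frac38q^{3/2}/|\alpha|$ in modulus. Thus $|\delta|\le0.0042$, and Eq. (C2) holds with

$$Y=\tfrac12,\qquad E=0.025,\qquad\lambda=0.081.$$

Moreover, $\gamma+E<0.133$.

**Comparison of solutions.** Let $v$ start from $\xi=1$, $\eta=0$, $y=0$, and put $A_k=|\xi|$. By strictness, $v$ stays in a slightly narrower cone.

The flow is complex-linear in $(v_+,\bar v_-)$. If another solution satisfies $\|v'(s')\|\le cA_k(s')$ with $c$ small, then $v+\zeta v'$ lies in the cone at time $s'$ for every complex $|\zeta|\le1$. Its $\xi$ coordinate never vanishes afterwards, which forces $|\xi'(s)|<A_k(s)$. Since $v+v'$ stays in the cone, $\|v'(s)\|\le CA_k(s)$. On this sector, therefore,

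$$\|S(s,s')\|\le CA_k(s)/A_k(s').\tag{C3}$$

**Remaining sectors.** In case (b), a sector that does not attain the maximum has unperturbed rate below $\gamma_\ell$. The perturbation is $O(\sqrt\varepsilon)$, so Grönwall's inequality bounds its propagator by $Ce^{\lambda(s-s')}$.

In case (a), only $k=1$ remains. Linearizing the conserved quantity $\langle a\rangle$ gives the constant of motion

$$\mathcal C=\sqrt3\,\bar\alpha z_++\sqrt2\,\alpha\bar z_-+\langle a^\dagger w,y_+\rangle+\langle y_-,aw\rangle.$$

Here $\|a^\dagger w\|^2+\|aw\|^2\le5q+2\varepsilon$. The quantity $\operatorname{Im}(\alpha^2\bar z_+\bar z_-)$ is unchanged by real rotations of the pair $(\bar\alpha z_+,\alpha\bar z_-)$. Hence

$$|\operatorname{Im}(\alpha^2\bar z_+\bar z_-)|\le\frac{|Z|}{\sqrt5}\Big(|\mathcal C|+\sqrt{5q+2\varepsilon}\,\|y\|\Big).$$

Using $2|Z|\|y\|\le\|v\|^2$ in Eq. (5), we find

$$\partial_s\|v\|\le B_1\Big(\sqrt{2q}+\sqrt{q+2\varepsilon/5}\Big)\|v\|+C|\mathcal C|.$$

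The coefficient of $\|v\|$ is below $0.074$, and $|\mathcal C|\le C\|v(s')\|$. This propagator is also bounded by $Ce^{\lambda(s-s')}$.

Finally, let $A$ be the largest of the $A_k$ over the maximizing sectors. In case (a) there is only one, and Eq. (9) follows from Eq. (C3). In case (b), we use

$$\frac{A_k(s)}{A_k(s')}\le e^{(\Lambda-\lambda)(s-s')}\frac{A(s)}{A(s')},$$

with $\Lambda-\lambda\le\lambda/4$ for small $\varepsilon$. By construction, $A$ is attained. ∎

## Appendix D: Many-body depletion

We prove Proposition 3. Comparing nonlinear errors with the fastest linear growth is the classical route to nonlinear instability [16]. Here we apply it to a bounded function of a quadratic observable, which avoids an infinite hierarchy of moments.

**Equation of motion.** Pass to the interaction picture of the mean field $\operatorname{tr}_2[P(1\otimes|u\rangle\langle u|)]$, which commutes with $L_z$. Then $u$ is constant. Up to a phase, $P$ is replaced by an operator $\widetilde P(s)$ satisfying

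$$\|\widetilde P\|\le2,\qquad\langle f\otimes u,\widetilde P\,f'\otimes u\rangle=0\quad\text{for all }f,f'.\tag{D1}$$

Let $\mathcal D=\partial_s+i[K,\cdot\,]$ in this picture, and let $\mathcal N$ be one plus the number of atoms outside $u$. For $f\perp u$, we use the number-conserving operators [17]

$$\hat v(f)=N^{-1/2}\hat\Psi^\dagger(u)\hat\Psi(f).$$

Their components in a basis of $u^\perp$ form a column $\hat v$.

The commutator $[\hat v(f),K]$ equals $N^{-1/2}(N-1)^{-1}\sum_{i\ne j}[(|u\rangle\langle f|)_i,\widetilde P_{ij}]$. Split each of its four legs into $u$ and $u^\perp$. By Eq. (D1), the term with no leg in $u^\perp$ vanishes. The terms with one such leg give the generator $\mathcal L$ of $S$, times factors $1+O(\mathcal N/N)$.

The standard number estimate bounds a term with $r\ge2$ such legs, acting on $\psi$, by $CN^{(1-r)/2}\|\mathcal N^{r/2}\psi\|$. This also holds for the whole column, because the column of two-body commutators has norm at most 4. Thus

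$$\mathcal D\hat v=\mathcal L\hat v+F,\qquad\|F\psi\|+\sup_{\|f\|=1}\|F(f)^\dagger\psi\|\le CN^{-1/2}\|\mathcal N\psi\|.$$

Write $Sv=Uv+V\bar v$ and $|S|=\|U\|+\|V\|_{\rm HS}$. On operator columns, the bar means the componentwise adjoint. Then

$$\|S\hat v\psi\|\le|S|\,\|\mathcal N^{1/2}\psi\|,\qquad\|SF\psi\|\le C|S|N^{-1/2}\|\mathcal N\psi\|,\tag{D2}$$

and $\mathcal D[S(s',s)\hat v]=S(s',s)F$ at fixed $s'$. Since $\|\Phi\|\le1$, Duhamel's formula gives $\|V(s',s)\|_{\rm HS}\le\int_s^{s'}\|S(r,s)\|\,dr$. Equation (9) therefore also holds for $|S|$.

**Upper bound.** Fix a time $T$. We may assume $R=N/A(T)^2\ge1$, since otherwise the claim is trivial. Define

$$\varrho(s)=\frac{e^{-\lambda(T-s)/2}}{A(s)^2},\qquad\Theta(s)=\frac{e^{\lambda(T-s)/4}}{A(s)},$$

$$Q_s=\int_s^{T+1}\varrho(s')\,[S(s',s)\hat v]^\dagger[S(s',s)\hat v]\,ds'+\varrho(s)\Big(1+\frac{\mathcal N^2}N\Big).$$

For $s\le T$, the properties of $A$ give

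$$\int_s^{T+1}\!\varrho(s')|S(s',s)|^2ds'\le C\Theta^2,\qquad\sqrt\varrho\le\Theta\le\frac1{\sqrt\varrho},\qquad\frac\Theta\varrho\le e^{-\lambda(T-s)/4}A(T).\tag{D3}$$

We have $\hat v^\dagger\hat v+1+\mathcal N^2/N\ge\mathcal N$, and $|S(s',s)-1|\le C(s'-s)$ for $s'-s\le1$. Keeping a short initial piece of the integral thus gives

$$Q\ge c\varrho\,\mathcal N.\tag{D4}$$

The integral in $Q$ is bounded by $C\Theta^2\mathcal N$ and changes $\mathcal N$ by at most 2. Hence $\|[\mathcal N^{1/2},[\mathcal N^{1/2},Q]]\|\le C\Theta^2$. Together with Eq. (D4), this yields

$$\operatorname{Re}\langle\mathcal N\psi,Q\psi\rangle\ge c\varrho\|\mathcal N\psi\|^2-C\Theta^2\|\psi\|^2,$$

and so

$$\|\mathcal N\psi\|\le C\varrho^{-1}\big(\|Q\psi\|+\|\psi\|\big).\tag{D5}$$

In $\mathcal DQ$, the boundary term and the term containing $\dot\varrho$ are nonpositive. By Eq. (D1), every term of $K$ that changes $\mathcal N$ has at least two legs in $u^\perp$, so $\mathcal D\mathcal N^2\le C\mathcal N^2$. Cauchy–Schwarz, Eqs. (D2)–(D4) and $\mathcal N\le N+1$ now give

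$$\langle\psi,(\mathcal DQ)\psi\rangle\le C\Theta N^{-1/2}\langle\psi,Q\psi\rangle^{1/2}\|\mathcal N\psi\|.\tag{D6}$$

For the exact state $\Psi(s)$, set

$$\mathcal Y=\Big\langle\frac{RQ}{R+Q}\Big\rangle,\qquad\psi=\frac R{R+Q}\Psi.$$

The resolvent identity gives $\dot{\mathcal Y}=\langle\psi,(\mathcal DQ)\psi\rangle$. Also $\|\psi\|\le1$, $\langle\psi,Q\psi\rangle\le\mathcal Y$ and $\|Q\psi\|^2\le R\mathcal Y$. Equations (D3), (D5) and (D6) therefore imply

$$\dot{\mathcal Y}\le Ce^{-\lambda(T-s)/4}(\mathcal Y+1).$$

Initially $\mathcal N=1$, and the first bound in Eq. (9) gives $\mathcal Y(0)\le C$. Hence $\mathcal Y(T)\le C$.

The function $x\mapsto Rx/(R+x)$ is operator monotone, and $\varrho(T)\mathcal N\le2R$. By Eq. (D4), we conclude that

$$\langle\mathcal N\rangle_T\le CA(T)^2\qquad\text{for every }T.\tag{D7}$$

Since $ND\le\langle\mathcal N\rangle$, the upper bound follows.

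**Lower bound.** Consider the Hermitian observable

$$X_s=A(T)^{-1}\big(\langle f,S(T,s)\hat v\rangle+{\rm h.c.}\big).$$

Because $A$ is attained, we can choose $f\perp\mathfrak h_\ell$ with $\|f\|\le C$ such that $X_0=\hat v(f_0)+\hat v(f_0)^\dagger$ for a unit vector $f_0$. In the initial product state, $X_0$ is a sum of $N$ independent symmetric variables $\pm N^{-1/2}$. Thus

$$\langle e^{iX_0}\rangle=\cos^N(N^{-1/2})\le e^{-1/2}.$$

Both $X$ and $\mathcal DX$ change $\mathcal N$ by bounded amounts. Equation (D2) therefore gives

$$\|[\mathcal N^{1/2},X]\|\le C\Theta,\qquad\|\mathcal N^{-1/2}(\mathcal DX)\mathcal N^{-1/2}\|\le C\Theta N^{-1/2}.$$

By the first bound and Eq. (D7), $\|\mathcal N^{1/2}e^{i\theta X}\Psi\|\le C(A+\Theta)$ for $|\theta|\le1$. Now use

$$\mathcal De^{iX}=i\int_0^1e^{i\theta X}(\mathcal DX)e^{i(1-\theta)X}\,d\theta$$

to obtain

$$|\partial_s\langle e^{iX}\rangle|\le\frac{C\Theta(A+\Theta)^2}{\sqrt N}\le Ce^{-\lambda(T-s)/4}\frac{A(T)}{\sqrt N}.$$

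If $A(T)^2\le cN$ with $c$ small, integration gives $\langle\cos X_T\rangle\le\frac34$, and hence $\langle X_T^2\rangle\ge\frac12$. On the other hand, $f\perp\mathfrak h_\ell$ implies

$$A(T)^2\langle X_T^2\rangle\le\|f\|^2\,\big(4ND(T)+2\big).$$

Therefore $ND(T)\ge cA(T)^2-1$. ∎
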